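# Extreme points and the Falconer threshold of a planar norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the extreme points of the unit ball of a planar norm form a set of Hausdorff dimension $\kappa$. We construct a compact set of dimension at least $2-\kappa$ whose distance set in this norm has Lebesgue measure 0. We then prove that $2-\kappa$ is best possible for every $\kappa\in[0,1]$: for a suitable norm, all sets of larger dimension have distance sets of positive measure.

Mathematics Subject Classification: 28A78, 42B10.

## §0. INTRODUCTION

Let $X$ be the plane with a norm $\|\cdot\|_X$ and unit ball $BX$, and put
$$\Delta_X(E)=\{\|x-y\|_X:\ x,y\in E\}.$$
We write $\dim$ for Hausdorff dimension and $|\cdot|_1$ for Lebesgue measure on the line.

**Definition 0.1.** The *threshold* $\alpha(X)$ is the least $\alpha\le2$ such that $|\Delta_X(E)|_1>0$ for all compact $E$ with $\dim E>\alpha$. By $\kappa(X)$ we denote the dimension of the set of extreme points of $BX$.

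Falconer [F86] conjectured that the Euclidean threshold is 1. After the bounds $4/3$ of Wolff [W99] and $5/4$ of Guth, Iosevich, Ou and Wang [GIOW20], the conjecture was proved by OpenAI [O26]; see also [I+26], [BIY26].

Polygons behave differently. Konyagin and Łaba [KŁ04] showed that $\alpha(X)\ge K/(K-1)$ if $BX$ has $2K$ sides, and that $\alpha(X)=2$ for almost all polygons. Falconer [F04] obtained $\alpha(X)=2$ for all polygons, and [ABW23] gives sharp bounds for $\dim\Delta_X(E)$ in that case. Bishop, Drillick and Ntalampekos [BDN21] extended Falconer's result to balls with countably many extreme points, and to some strictly convex balls with $C^1$ boundary. Our first theorem applies to every norm.

**Theorem 1.** *For every $X$ there is a compact set $E$ with $\dim E\ge2-\kappa(X)$ and $|\Delta_X(E)|_1=0$.*

Thus the 1-dimensional threshold can be attained only if the extreme points have full dimension. The construction also gives smoother counterexamples.

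**Corollary 2.** *For every $0<\gamma<1$ there is a strictly convex norm, of class $C^{1,\gamma}$ away from the origin, with $\alpha(X)\ge2-\gamma$.*

Our main result is that Theorem 1 is sharp in the whole range.

**Theorem 3.** *For every $\kappa\in[0,1]$ there is a norm with $\kappa(X)=\kappa$ and $\alpha(X)=2-\kappa$.*

We do not know whether $2-\gamma$ is optimal in Corollary 2, and we do not treat higher dimensions.

Theorem 3 follows from a version of the planar Falconer theorem in which only a fixed random set of directions of dimension $\kappa$ may be used (Theorem 4 below). Its proof builds on the multiscale argument of [O26]. The new difficulty is that the directions must be chosen before the set. We handle it with two sampling estimates that are uniform over all measures (Lemma 2.1), and with a count of the losses that the sparse directions cause across scales (Lemma 3.5).

Throughout, $\mathbb T=\mathbb R/2\pi\mathbb Z$, $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=e_{\theta+\pi/2}$.

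## §1. PROOF OF THEOREM 1

For $\Sigma\subset\mathbb T$ let $C(\Sigma)=\{te_\theta:t\in\mathbb R,\ \theta\in\Sigma\}$.

**Lemma 1.1.** *Let $\Sigma$ be $\sigma$-compact with $\dim\Sigma\le\kappa\le1$, and let $b_1,b_2,\dots$ be nonzero vectors. There is a compact $E$ with $\dim E\ge2-\kappa$ such that $\mathcal H^1((E-E)\cap C(\Sigma))=0$ and $|(E-E)\cdot b_i|_1=0$ for all $i$.*

*Proof.* Write $\Sigma$ as an increasing union of compact sets $\Sigma_i$. Choose $n_1<n_2<\dots$ and finite covers of $\Sigma_i$ by arcs $I$ of lengths $2^{-n}$, $n_i\le n<n_{i+1}$, with $\sum|I|^{\kappa+1/i}\le2^{-i}$. Put $\omega(n)=n/i$ for $n_i\le n<n_{i+1}$, so that $\omega(n)=o(n)$.

Let $A\subset\mathbb N$ be a union of blocks $(l^2,(l+1)^2]$ whose counting function $a(n)$ satisfies
$$2a(n)+2\sqrt n\le(2-\kappa)n-\omega(n)\quad(n\text{ large}),\qquad 2a(n)=(2-\kappa)n-o(n).$$
To obtain $A$, go through the large blocks in order and take each one that does not violate the first inequality. Let $F=\{\sum_{n\in A}\varepsilon_n2^{-n}:\varepsilon_n\in\{0,1\}\}$ and $E_0=F\times F$. A block of length $q$ contributes fewer than $2^{q+1}$ digit differences. Hence $E_0-E_0$ is covered by $O(2^{(2-\kappa)n-\omega(n)})$ squares of side $2^{-n}$.

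Rotate $E_0$ at random and fix $\tau>0$. If $|I|=2^{-n}$, a square of side $2^{-n}$ at distance at least $\tau$ from 0 meets $C(I)$ with probability $O_\tau(2^{-n})$. So the expected one-dimensional Hausdorff content of $(E_0-E_0)\cap C(\Sigma_i)\setminus B(0,\tau)$ is $O_\tau(\sum|I|^{\kappa+1/i})=O_\tau(2^{-i})$. We can therefore fix a rotation for which $\mathcal H^1((E_0-E_0)\cap C(\Sigma))=0$.

We remove the projections one at a time at sparse scales, as in [BDN21], [ABW23]. Let $(b'_l)$ list each $b_i$ infinitely often. Take $C_l$ large in terms of $b_l'$, and $k_l$ increasing so fast that the intervals $(k_l-C_l,k_l+C_l]$ are disjoint subsets of $A$ and $C_1+\dots+C_l=o(k_l)$. In each square of generation $k_l-C_l$, keep only one subsquare of generation $k_l+C_l$, on which $2^{k_l}x\cdot b_l'$ is within $1/10$ of an integer.

Let $E\subset E_0$ be the resulting set. Its natural measure gives mass $4^{-a(n)+o(n)}$ to each square of generation $n$, so $\dim E\ge2-\kappa$. For infinitely many $l$, the set $2^{k_l}(E-E)\cdot b_i$ lies within $1/5$ of $\mathbb Z$. Hence $(E-E)\cdot b_i$ has no density points. ∎

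*Proof of Theorem 1.* The extreme points form a closed set; let $\Sigma$ be the set of their directions. The rest of $\partial BX$ is a countable union of segments. On the sector over each segment the norm is a linear function $z\cdot b_i$. Apply Lemma 1.1 and use that the norm is Lipschitz. ∎

*Proof of Corollary 2.* Let $\lambda$ be a probability measure on a Cantor set $\Sigma_0\subset\mathbb T$ of dimension $\gamma$, with $\lambda(I)\lesssim|I|^\gamma$ for all arcs. Let $(s_i)$ be dense in $\mathbb T$, and put
$$\|z\|_i=\int|z\cdot e^\perp_{\theta+s_i}|\,d\lambda(\theta).$$
These norms have uniformly $\gamma$-Hölder gradients on the unit circle, and $\|\cdot\|_i$ is locally linear off $C(\Sigma_0+s_i)$. Lemma 1.1, with $\Sigma=\bigcup(\Sigma_0+s_i)$, gives one compact set $E$ of dimension at least $2-\gamma$ whose distance set is null for every finite positive rational combination of them.

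These distance sets are compact. So we can choose rationals $0<q_i\le2^{-i}$ successively, decreasing so fast that $\|\cdot\|_X=\sum q_i\|\cdot\|_i$ satisfies $|\Delta_X(E)|_1\le1/l$ for all $l$. This norm is $C^{1,\gamma}$. It is strictly convex because the sum of the weighted translates of $\lambda$ has full support. ∎

## §2. PROOF OF THEOREM 3

**Theorem 4.** *For every $0<\kappa<1$ there is a compact $\Sigma\subset\mathbb T$ with $\dim\Sigma=\kappa$ such that, for every compact $E$ with $\dim E>2-\kappa$,*
$$|\{t>0:\ te_\theta\in E-E\text{ for some }\theta\in\Sigma\}|_1>0.$$

To deduce Theorem 3, let $BX$ be the convex hull of the points $\pm e_\theta$, $\theta\in\Sigma$. These are its extreme points, and $\|te_\theta\|_X=|t|$ for $\theta\in\Sigma$. Theorems 1 and 4 give $\alpha(X)=2-\kappa$. For $\kappa=0$ take a polygon. For $\kappa=1$ take the Euclidean norm, and let $\kappa\to1$ in Theorem 4.

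Fix $0<\kappa<1$. Let $\phi$ be even, with $\hat\phi$ smooth, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put $\phi_n=2^n\phi(2^n\cdot)$, $\psi_0=\phi_0$ and $\psi_n=\phi_n-\phi_{n-1}$. Fix a Schwartz function $\chi\ge1$ on $[0,2]$ with $\hat\chi$ supported in $[-1,1]$. Let $\varphi_L$ be a fixed even smooth probability density, rescaled to $[-2^{-L},2^{-L}]$. Let $\mathcal J_k$ be the partition of $\mathbb T$ into $2^k$ equal arcs.

For a probability measure $\lambda$ on $B(0,2)$ define
$$\mathcal E_r(\theta)=\int|\hat\lambda(\rho e_\theta)|^2e^{-\pi4^{-r}\rho^2}d\rho=2^r\iint e^{-\pi4^r((x-x')\cdot e_\theta)^2}d\lambda\, d\lambda .$$
Then $1\lesssim\mathcal E_r\le\mathcal E_{r+1}\le2\mathcal E_r$.

Given $T,m$ and $J\in\mathcal J_k$, let $v_{J,\xi}(\theta)\in L^2(\mathbb R)$ be the function
$$t\mapsto 1_J(\theta)\,\hat\psi_T(\xi\cdot e_\theta)\,\hat\psi_m(\xi\cdot e_\theta^\perp)\,\chi(t)\,e^{2\pi it\xi\cdot e_\theta}.$$
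For integrable functions $w=(w_J)_{J\in\mathcal J_k}$ put $v_w=\sum_J\int w_J(\xi)v_{J,\xi}\,d\xi$ and $\|w\|=\sum_J\|w_J\|_1$.

**Lemma 2.1.** *Let $g_0$ be a smooth probability density on $\mathbb T$, let $L$ be a sufficiently large integer, and let $M=\lceil2^{\kappa L}\rceil$. There are $\theta_1,\dots,\theta_M\in\operatorname{supp}g_0$ such that*
$$g=M^{-1}\sum_i\varphi_L(\cdot-\theta_i),\qquad \bar g=g_0*\varphi_L$$
*have the following properties, with $C$ independent of $g_0$ and $L$.*

(i) *$\bar g\le L$ and $g\le CL2^{(1-\kappa)L}$. For all arcs, $\int_Ig\le CL|I|^\kappa$ and $|\int_I(g-g_0)|\le2^{-\kappa L/3}$.*

(ii) *For all $\lambda$ and $0\le r\le2\kappa L$, if $F=\min(1,\mathcal E_r/\tau)$ with $\tau>0$, or $F=\mathcal E_{r+1}/\mathcal E_r-1$, then*
$$\int Fg\le L^C\Big(\int F+(2^{r/2}/M)^{1/3}\Big).$$

(iii) *For $1\le m\le2L$, $0\le T,k\le4L$ and all $w$,*
$$\Big\|\int v_w(g-\bar g)\,d\theta\Big\|_2^2\le L^C\Big(\frac1M\int\|v_w\|_2^2(g+\bar g)\,d\theta+\frac{1+2^{-m}M}{M^2}\|w\|^2\Big).$$

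*Proof.* Take $L\ge\|g_0\|_\infty$ and choose the $\theta_i$ independently with density $g_0$. We show that each property holds with probability $1-o(1)$. For independent $X_i\in[0,1]$ we have
$$\mathbb P\Big(\sum X_i>2\,\mathbb E\sum X_i+x\Big)\le e^{-x}.\tag{2.1}$$

(i) By (2.1) and a union bound,
$$\#\{i:\theta_i\in I\}\le CL(1+M|I|)\quad\text{for all arcs }I.\tag{2.2}$$
This gives the upper bounds for $g$. The last assertion follows from Hoeffding's inequality and a union bound.

(ii) We estimate $\mathcal E_r$ by counting collisions in a sample, as in [GR00]. Put $\vartheta=(2^{r/2}/M)^{1/3}$. The kernel $K(x,x')=e^{-\pi4^r((x-x')\cdot e_\theta)^2}$ is positive definite, lies in $[0,1]$, and has mean $\bar K\gtrsim2^{-r}$. By Cauchy–Schwarz, $\int K(x,x')d\lambda(x')\le\bar K^{1/2}$. Thus the average of $K$ over distinct pairs from $n$ independent $\lambda$-samples has variance $O(\bar K/n^2+\bar K^{3/2}/n)$. For $n=\lceil C\vartheta^{-2}2^{r/2}\rceil$ it equals $\bar K$ up to relative error $\vartheta/10$, with probability at least $3/4$.

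Take the median of $CL$ repetitions. For some outcome this is accurate at every point of a $2^{-10L}$-net of $\mathbb T$, for both $r$ and $r+1$. Round the sample points to a grid of spacing $2^{-10L}$. We may also assume that $\tau$ is a power of 2 between $2^{-5L}$ and $2^{5L}$. It follows that every $F$ is uniformly within $O(\vartheta)$ of one of $\exp(CnL^2)$ fixed functions $F'$ with values in $[0,1]$. By (2.1), all of these satisfy $\int F'g\le2\int F'\bar g+CnL^2/M$. Since $n/M\lesssim\vartheta$, (ii) follows.

(iii) We combine Maurey's empirical method with chaining, as in [KMR14]. Put $V_w=\varphi_L*v_w$, so that
$$M\int v_w(g-\bar g)=\sum_i\big(V_w(\theta_i)-\mathbb EV_w(\theta_i)\big).$$
The vectors $v_{J,\xi}$ are Lipschitz in $\xi$ and vanish for $|\xi|>2^{4L+2}$. So we may restrict $\xi$ to a grid of spacing $2^{-2L}$, which leaves $2^{O(L)}$ pairs $(J,\xi)$. Let $(\theta'_i)$ be an independent copy of $(\theta_i)$, and suppose both satisfy (2.2). Define $A_w:\mathbb C^M\to L^2$ by
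$$A_w\varepsilon=\sum_i\varepsilon_i\big(V_w(\theta_i)-V_w(\theta_i')\big).$$

For given $\xi$ and $\rho$, the conditions $|\xi\cdot e_\theta-\rho|\le1$ and $|\xi\cdot e_\theta^\perp|\ge2^{m-1}$ confine $\theta$ to two arcs of length $O(2^{-m})$. So for each $s$ the spectra of the functions $v_{J,\xi}(\theta_i+s)$ overlap at most $O(L(1+2^{-m}M))$ times. Averaging in $s$, we get
$$\|A_w\|\le B\|w\|,\qquad B^2=CL(1+2^{-m}M).$$

We use two standard facts about independent random signs $\varepsilon_i$. For matrices of size at most $d$,
$$\mathbb E\Big\|\sum\varepsilon_iA_i\Big\|\lesssim\Big(\log(2d)\sum\|A_i\|^2\Big)^{1/2}$$
[T15, Theorem 4.1.1]. For a single matrix, $\mathbb P(\|A\varepsilon\|>\|A\|_{HS}+Cx\|A\|)\le2e^{-x^2}$ [RV13, Theorem 2.1].

For $\tau=1,2,4,\dots\le2\sqrt M$ let $\mathcal A_\tau$ be the set of operators $A_w/B$ with $\|w\|\le1$ and Hilbert–Schmidt norm at most $\tau$. Each is a convex combination of $2^{O(L)}$ fixed operators of norm at most 2. Sampling $4^q$ of these and using the first fact, we find a $C\sqrt L2^{-q}$-net $\mathcal N_q\subset\mathcal A_\tau$, in operator norm, with at most $\exp(C4^qL)$ elements.

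By the second fact, with probability $1-O(2^{-L})$ we have $\|(A-A')\varepsilon\|\le2\tau+CL$ for all $q<L$ and all $A\in\mathcal N_q$, $A'\in\mathcal N_{q+1}$ with $\|A-A'\|\lesssim\sqrt L2^{-q}$. The same bound holds for $\|A\varepsilon\|$, $A\in\mathcal N_0$. Summing along a chain gives
$$\|A_w\varepsilon\|\le L^C(\|A_w\|_{HS}+B\|w\|)\quad\text{for all }w.\tag{2.3}$$

Exchanging $\theta_i$ and $\theta'_i$ preserves their joint law. So with probability $1-o(1)$, (2.3) holds with all $\varepsilon_i=1$, for all $T,m,k$. Fix $(\theta_i)$ for which this is true with probability at least $3/4$ in $(\theta_i')$. Given $w$, Markov's inequality shows that with probability at least $1/2$,
$$\Big\|\sum(V_w(\theta'_i)-\mathbb EV_w)\Big\|^2+\sum\|V_w(\theta_i')\|^2\le4M\,\mathbb E\|V_w\|^2.$$
Take $(\theta_i')$ with both properties, and use $\|V_w\|^2\le\varphi_L*\|v_w\|^2$. ∎

Starting from the uniform density, apply the lemma repeatedly with $L_{j+1}\ge2^{L_j}$. The resulting densities $g_j$ converge to a probability measure $\sigma$, with
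$$\Big|\sigma(I)-\int_Ig_j\Big|\le2\cdot2^{-\kappa L_{j+1}/3}.\tag{2.4}$$
Let $\Sigma=\operatorname{supp}\sigma$. It is covered by $\lceil2^{\kappa L_j}\rceil$ arcs of length $4\cdot2^{-L_j}$. For a short arc $I$, use (i) and (2.4) with the last $j$ such that $|I|\le2^{-\kappa L_j/4}$. This gives $\sigma(I)\lesssim|I|^\kappa\log(1/|I|)$. Hence $\dim\Sigma=\kappa$.

Now let $0<\beta<\kappa$, and let $\mu$ be a smooth probability density on $[0,1)^2$ with $\mu(B(x,r))\le C_\mu r^{2-\beta}$. Constants may depend on $C_\mu$ but not otherwise on $\mu$. We have $\int_{|\xi|\le R}|\hat\mu|^2\lesssim R^\beta$ for $R\ge1$. Consequently, if $\sigma'(I)\le A|I|^{\kappa'}$ for all arcs, where $\beta<\kappa'\le 1$, then
$$\int\!\!\int_{|\xi|\asymp2^j,\ |\xi\cdot e_\theta|\le R}|\hat\mu(\xi)|^2d\xi\,d\sigma'(\theta)\lesssim A2^{\beta j}(R2^{-j})^{\kappa'}.\tag{2.5}$$
The same holds with $e_\theta^\perp$. Let $\mu^\theta$ be the density of the image of $\mu$ under $x\mapsto x\cdot e_\theta^\perp$. Since $|\hat\mu|^2\lesssim|\hat\mu|^2*(1+|\cdot|)^{-10}$, (2.5) gives the classical Sobolev bound (see [M15, Chapter 5])
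$$\int\|\mu^\theta\|_{H^s}^2\,d\sigma'(\theta)\lesssim A,\qquad s=(\kappa'-\beta)/4.\tag{2.6}$$

Write $z=x-y$. For $T\ge0$ and $m\ge T/2$ put
$$\begin{aligned}\nu^{T,m}_\sigma(t)&=\iiint\psi_T(t-z\cdot e_\theta)\,\psi_m(z\cdot e_\theta^\perp)\,d\mu(x)\,d\mu(y)\,d\sigma(\theta)\\&=\iint|\hat\mu(\xi)|^2\hat\psi_T(\xi\cdot e_\theta)\hat\psi_m(\xi\cdot e_\theta^\perp)e^{2\pi it\xi\cdot e_\theta}d\xi\,d\sigma(\theta),\end{aligned}\tag{2.7}$$
where $\psi_m$ is replaced by $\phi_m$ when $m=\lceil T/2\rceil$. The following estimate is proved in §§3–4.

**Proposition 2.2.** *For each $0<\tau<1$ there are $C,c>0$ such that $\|\nu_\sigma^{T,m}\|_{L^1[\tau,2]}\le C2^{-cN}$, where $N=\max(T,m)$.*

*Proof of Theorem 4.* After a dilation and translation, $E\subset(0,1)^2$, and $E$ carries a Frostman measure of exponent $2-\beta$ for some $0<\beta<\kappa$. Let $\mu$ run through its mollifications, and put
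$$\nu(t)=\int\!\!\int\mu(y+te_\theta)\mu(y)\,dy\,d\sigma(\theta)=\sum_{T,m}\nu_\sigma^{T,m}(t).$$
This is an even nonnegative function supported in $[-2,2]$. By (2.6), $\int\nu=\int\|\mu^\theta\|_2^2d\sigma\asymp1$. By (2.5),
$$\int\nu(t)e^{-\pi t^2/\tau^2}dt=\tau\iint|\hat\mu(\xi)|^2e^{-\pi\tau^2(\xi\cdot e_\theta)^2}d\xi\,d\sigma\lesssim\tau^{1-\beta}.$$
Hence $\int_\tau^2\nu\gtrsim1$ for a fixed small $\tau$.

Each $\nu_\sigma^{T,m}$ is bounded in $C^1$ independently of $\mu$. By Proposition 2.2, the functions $\nu$ are therefore precompact in $L^1[\tau,2]$. As the mollification is removed, a subsequence converges to a nonzero integrable function. It vanishes off the compact set of $t$ such that $te_\theta\in E-E$ for some $\theta\in\Sigma$. ∎

## §3. A MULTISCALE ESTIMATE

The two tests, the four reductions of Lemma 3.3 and the potential $V$ below are due to [O26], and our arrangement is close to that of [I+26]. The removal of heavy tubes goes back to [GIOW20], and the regularization to [KS19]. We give proofs because our tests must hold for most directions in a sparse set, and because we need a precise exponent.

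Let $N$ be large, and choose $j$ with $\kappa L_j/12<N\le\kappa L_{j+1}/12$. From now on $L=L_j$, $g=g_j$ and $\bar g=g_{j-1}*\varphi_L$; thus $L\lesssim N$. Fix $\eta>0$ small in terms of $\kappa$ and $\beta$, and then $\epsilon>0$ small in terms of $\eta$. Put
$$H=\lceil\eta N\rceil,\qquad h=\lceil\eta^2N\rceil,\qquad\Lambda=2^{\lceil\epsilon N\rceil}.$$
We write $A\lessapprox B$ if $A\le\Lambda^CB$ for large $N$, where $C$ may depend on $\eta$ but not on $\epsilon$. We write $A\approx B$ if this holds in both directions. A quantity is *small* if it is $O(2^{-cN})$ for some $c>0$, which may depend on $\epsilon$. It is *negligible* if it is $O(2^{-AN})$ for every $A$; negligible terms are omitted. Scale indices are integers, and $\mathcal D_j$ denotes the dyadic squares of side $2^{-j}$.

**Lemma 3.1.** *Apart from a set of small $\mu$-measure, $[0,1)^2$ splits into $O_\epsilon(1)$ sets $Y$ with the following property. There is a 1-Lipschitz function $f$ on $[0,N]$ with $f(0)=0$ and $f(j)\ge(1-\beta)j$, such that*
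$$\mu(Q\cap Y)\approx u_j:=2^{-j-f(j)}$$
*whenever $j\le N$ and $Q\in\mathcal D_j$ meets $Y$.*

*Proof.* Remove every $Q\in\mathcal D_j$, $j\le N$, with $\mu(Q)<\Lambda^{-1}4^{i-j}\mu(P)$ for some ancestor $P\in\mathcal D_i$. This loses mass $O(N^2/\Lambda)$. For a remaining $x$, let $Q_j(x)\in\mathcal D_j$ contain $x$. The function $-j-\log_2\mu(Q_j(x))$ is within $O(\epsilon N)$ of a function $f$ as above. Sort the points by a finite $\epsilon N$-net of such functions. From each class $Y$, repeatedly delete any square with $\mu(Q\cap Y)<\mu(Q)/\Lambda$. This loses at most $(N+1)/\Lambda$ per class. ∎

Fix $Y$ and $f$. Let $\mathcal Q_j$ be the squares of $\mathcal D_j$ meeting $Y$, and let $x_Q$ be the centre of $Q$. A *window* $(p,r)$ is an interval $[p-r,p+r]\subset[0,N]$ with centre $p$ and radius $r\ge1$. Put
$$\delta(r)=\min\big((1-\kappa)L,\ (r-2\kappa L)^+\big),$$
$$\Theta^-=f(p)-\min_{[p-r,p]}f+\delta(r),\qquad\Theta^+=f(p)-\min_{[p,p+r]}f+\delta(r).$$
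Let $x\in Q\cap Y$ with $Q\in\mathcal Q_p$. The pair $(x,\theta)$ is *good* for this window, with constant $C_0$, if
$$\sum_{Q'}\big(1+2^p|(x_Q-x_{Q'})\cdot e_\theta^\perp|\big)^{-2}\le\Lambda^{C_0}2^{\Theta^-},\tag{3.1}$$
$$(\mu\times\mu)\{(x',x'')\in(Q\cap Y)^2:|(x'-x'')\cdot e_\theta|\le2^{-p-r}\}\le\Lambda^{C_0}u_p^22^{-r+\Theta^+}.\tag{3.2}$$
In (3.1), $Q'\in\mathcal Q_p$ runs over the squares with the same ancestor in $\mathcal D_{p-r}$ as $Q$. Adding $\pi$ to $\theta$ changes nothing. Moving $\theta$ by $\lessapprox2^{-r}$ preserves goodness, with a larger $C_0$.

**Lemma 3.2.** (a) *For every $\lambda$ and $r\le N$, we have $\mathcal E_r\lessapprox2^{\delta(r)}\int\mathcal E_r$ outside a set of small $(g+\bar g)$-measure.*

(b) *If $C_0$ is large, the pairs $(x,\theta)$ that fail to be good for some window have small $\mu\times(g+\bar g)$-measure.*

*Proof.* (a) Markov's inequality and Lemma 2.1(i) suffice for $\bar g$. They also suffice for $g$ if $\delta(r)=(1-\kappa)L$ or $2\kappa L<\epsilon N$. Otherwise let $r'=\min(r,\lfloor2\kappa L-\epsilon N\rfloor)$. Then $\mathcal E_{r'}\le\mathcal E_r\lessapprox2^{\delta(r)}\mathcal E_{r'}$. Apply Lemma 2.1(ii) to $\mathcal E_{r'}$ with $\tau=\Lambda\int\mathcal E_{r'}$.

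(b) Sort pairs of points by their distance $2^{-j}$. The Lebesgue averages in $\theta$ of the left sides of (3.1) and (3.2) are then, respectively,
$$\lessapprox\sum_{j=p-r}^p2^{j-p}u_j/u_p,\qquad\lessapprox\sum_{j=p}^{p+r}2^{j-p-r}u_ju_p.$$
Up to factors $\lessapprox1$, these are at most the right sides without the factor $2^{\delta(r)}$.

Up to normalization, the left side of (3.2) is comparable to $\mathcal E_r(\theta)$ for a rescaled copy of $\mu|_{Q\cap Y}$. Likewise, the sum of the left sides of (3.1) over all $Q$ with a given ancestor is comparable to $\mathcal E_r(\theta)$ for a rescaled and rotated counting measure on their centres. Apply (a), followed in the second case by Markov's inequality in $Q$. There are at most $N^2$ windows. ∎

By the *least point* of an interval we mean the leftmost integer in it at which $f$ is minimal. A window $(p,r)$ is *admissible* if $r\le h$, or if $p$ is the least point of $[p-r+h,p+r-h]$. Decreasing $r$ preserves admissibility. Let $\mathcal M(a,b)$ be the family of admissible windows contained in $[a,b]$.

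A *system of masks* assigns to each window a set $G_{p,r}$ of good pairs that is a union of cells $(Q\cap Y)\times I$, with $Q\in\mathcal Q_p$, $I\in\mathcal J_r$. For example, the cells that contain a good pair form such a system, with a larger $C_0$. Given a family $\mathcal M$ of windows of radii at most $k$, and $J\in\mathcal J_k$, let $\mu_J$ be the restriction of $\mu$ to
$$\{x\in Y:\ \{x\}\times J\subset G_{p,r}\text{ for all }(p,r)\in\mathcal M\}.$$
Let $\chi_J$ be a smooth bump equal to 1 on the dilate $\Lambda^{C_0}J$ and supported in its double. Let $\zeta$ be a smooth bump equal to 1 on $[\Lambda^{-C_0}2^b,\Lambda^{C_0}2^b]$ and supported within a factor 2 of that interval. Define
$$W_a(\rho)=\sum_{J\in\mathcal J_k}\sum_{P\in\mathcal D_a}\int\chi_J(\omega)|\widehat{1_P\mu_J}(\rho e_\omega)|^2d\omega,\qquad S(a,b)=2^b\int\zeta W_a^2\,d\rho.$$
In bounding $S(a,b)$ we may delete from $\mathcal M$ the windows with centre at most $a$, since each leaves $1_P\mu_J$ unchanged or makes it zero. We may then lower $k$ to the largest remaining radius, at the cost of enlarging the bumps.

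Let $\theta_z$ be the direction of $z=x-y$. Let $\Gamma(a,b)$ consist of the $(x,y)\in Y^2$ for which some $\theta$ with $|\theta-\theta_z|\le2^{-(b-a)/2}$ satisfies $(x,\theta),(y,\theta)\in G_{p,r}$ for all $(p,r)\in\mathcal M(a,b)$. Take $0\le\chi_0\in C_c^\infty(0,\infty)$ equal to 1 on $[1,2]$. Let $\nu_{a,b}$ be the image of $\chi_0(2^a|z|)1_{\Gamma(a,b)}\,\mu\times\mu$ under $|z|$. For a positive measure $\lambda$ on the line put
$$\operatorname{coll}_b\lambda=(\lambda\times\lambda)\{|s-s'|\le2^{-b}\}\asymp2^{-b}\int_{|\rho|\le2^b}|\hat\lambda|^2,$$
and define $D(a,b)=2^{a+b}\operatorname{coll}_b\nu_{a,b}$. Counting mass gives
$$D(a,b),\ S(a,b)\lessapprox2^{2(b-a)-2f(a)}.\tag{3.3}$$

We will use the following form of orthogonality. Suppose $\Omega\ge0$ is supported in $|\xi|\le2^{2N}$, and its derivatives of order $l$ are $O_l(2^{CN}(\Lambda^C2^{-p})^l)$. Then $\hat\Omega$ is negligible outside a ball of radius $\lessapprox2^{-p}$. Hence, for $0\le\lambda\le\mu$,
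$$\int\Omega|\hat\lambda|^2\lessapprox\sum_{Q\in\mathcal D_p}\int\Omega|\widehat{1_Q\lambda}|^2.\tag{3.4}$$
In particular, suppose $a\le b-k$. Let $\Omega_J$ be a set of $\xi$ on which $|\xi|\approx2^b$, $||\xi|-\rho|\lessapprox2^a$, and the direction of $\xi$ or $-\xi$ is within $\lessapprox2^{-k}$ of $J$. For large $C_0$, (3.4) gives
$$\sum_J\int_{\Omega_J}|\hat\mu_J|^2\lessapprox2^b\int_{|\rho'-\rho|\lessapprox2^a}\zeta W_a\,d\rho'.\tag{3.5}$$

In the next lemma the right sides may use a larger $C_0$, a wider $\chi_0$ and a new system of masks. The exception is the first term in (c), where these are unchanged.

**Lemma 3.3.** (a) *If $(p,p-a)\in\mathcal M$ and $k\le b-p$, then $S(a,b)\lessapprox2^{\Theta^-}S(p,b)$.*

(b) *If $(p,b-p)\in\mathcal M(a,b)$ and $b-p\ge h$, then $D(a,b)\lessapprox2^{\Theta^+}D(a,p)$.*

(c) *If $b-a\ge H$ and $b'=b-\log_2\Lambda$, then $D(a,b)\le CD(a,b')+\Lambda^CS(a,b)$, where $S$ is formed with $\mathcal M(a,b)$ and $k=\lfloor(b-a)/2\rfloor$.*

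(d) *If $\mathcal M\supset\mathcal M(a,b)$ and $a\le a'\le b-2k$, then $S(a,b)\lessapprox S(a',b)+\sum_{j=a}^{a'}D(j,b)$.*

*Proof.* (a) Expand $W_a$ over pairs $Q,Q'\in\mathcal Q_p$ in the same $P$, and let $\theta$ be the centre of $J$. Suppose $|(x_Q-x_{Q'})\cdot e_\theta^\perp|\ge\Lambda^C2^{-p}$ with $C$ large. Since $k\ge p-a$, the phase $\rho z\cdot e_\omega$ has $\omega$-derivative at least $\Lambda^{C/2}2^{b-p}$ in size on $\operatorname{supp}\chi_J$. Its higher derivatives are $\lessapprox2^{b-p+k}$. As $k\le b-p$, such pairs are negligible.

By (3.1), each $Q$ with $1_Q\mu_J\ne0$ has $\lessapprox2^{\Theta^-}$ remaining partners. Cauchy–Schwarz gives $W_a\lessapprox2^{\Theta^-}W_p$ on $\operatorname{supp}\zeta$.

Next, $W_p$ has spectrum in $[-C2^{-p},C2^{-p}]$. So (3.4) applies to $\Omega(\xi)=\zeta(|\xi|)W_p(|\xi|)\chi_J(\theta_\xi)/|\xi|$, and yields $\int\zeta W_aW_p\lessapprox\int\zeta W_p^2$. The two estimates together prove (a).

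(b) Let $r=b-p\le p-a$. Split $\nu_{a,b}=\sum\nu_{QQ'}$ over $Q,Q'\in\mathcal Q_p$. For a nonzero term, take a direction $\theta$ that witnesses a pair of $\Gamma(a,b)$ in $Q\times Q'$. For $y\in Q'$, the gradient of $x\mapsto|x-y|$ on $Q$ is $e_\theta+O(2^{-r})$. So $||x-y|-|x'-y||\le2^{-b}$ forces $|(x-x')\cdot e_\theta|\lesssim2^{-b}$. By (3.2) and Minkowski's inequality in $y$,
$$\operatorname{coll}_b\nu_{QQ'}\lessapprox u_p^42^{-r+\Theta^+}.$$
Two terms interact only if their distances $|x_Q-x_{Q'}|$ agree within $O(2^{-p})$. Let $n$ be the number of such pairs of nonzero terms. The masks of $\mathcal M(a,p)$ are constant on squares of $\mathcal D_p$, so $(Q\cap Y)\times(Q'\cap Y)\subset\Gamma(a,p)$ for each nonzero term. With a wider $\chi_0$, this gives $nu_p^4\lessapprox\operatorname{coll}_p\nu_{a,p}$. Cauchy–Schwarz now proves (b).

(c) Let $\chi_J'$ be a bump equal to 1 on $3J$ and supported in $5J$. Let $\lambda$ be the image under $|z|$ of
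$$\sum_J\chi_0(2^a|z|)\chi'_J(\theta_z)\,d\mu_J(x)\,d\mu_J(y).$$
Then $\nu_{a,b}\le\lambda\le C\nu_{a,b'}$. Thus $D(a,b)\lesssim2^a\int_{|\rho|\le2^b}|\hat\lambda|^2$, and the range $|\rho|\le2^{b'}$ contributes $O(D(a,b'))$.

Let $2^{b'}\le|\rho|\le2^b$, and let $\theta$ be the centre of $J$. Since $|\rho|2^{-a-2k}\lesssim1$, the kernel $e^{-2\pi i\rho|z|}\chi_0(2^a|z|)\chi_J'(\theta_z)$ is $e^{-2\pi i\rho z\cdot e_\theta}$ times a smooth bump adapted to a $2^{-a}\times2^{-a-k}$ rectangle. Its Fourier transform is $O(2^{-2a-k})$, and is negligible outside a set $\Omega_J$ as in (3.5). Hence
$$|\hat\lambda(\rho)|\lessapprox2^{b-2a-k}\int_{|\rho'-|\rho||\lessapprox2^a}\zeta W_a\,d\rho'.$$
By Young's inequality, this range contributes $\lessapprox2^{2b-a-2k}\int\zeta W_a^2\lesssim S(a,b)$.

(d) Expand $W_a$ over pairs of squares in $\mathcal D_{a'}$. Equal or adjacent squares contribute $O(W_{a'})$. Sort the remaining pairs of points by $2^{-j}\le|z|<2^{1-j}$, where $a\le j\le a'$, and put $\varrho=2^{-(b-j)/2}\le2^{-k}$.

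Integration by parts in $\omega$ lets us insert a nonnegative cutoff to $\operatorname{dist}(\omega,\theta_z+\pi\mathbb Z)\lessapprox\varrho$. There $z\cdot e_\omega=\pm|z|+O(\Lambda^C2^{-b})$. For the pairs that remain, $(x,\theta_z)$ and $(y,\theta_z)$ are good for all windows of $\mathcal M(j,b)$, with a larger $C_0$.

So the $j$-th part of $W_a$ is the Fourier transform of a positive measure $\lambda_j$. With new masks, $\operatorname{coll}_b\lambda_j\lessapprox\varrho^2\operatorname{coll}_b\nu_{j,b}$. Its contribution to $S$ is $\lessapprox2^{2b}\varrho^2\operatorname{coll}_b\nu_{j,b}=D(j,b)$. ∎

For $b-a\ge h$ put
$$V(a,b)=-\min_{[a,b-h]}f-\min_{[a+h,b]}f.$$
Let $\Pi(a,b)$ be the largest value of $\sum\delta(r_i)$ over sequences of windows $(p_i,r_i)\in\mathcal M(a,b)$ such that, for each $i$, all later windows lie on one side of $p_i$. Then
$$\Pi(a,b)\ge\delta(r)+\max(\Pi(a,p),\Pi(p,b))\quad\text{for }(p,r)\in\mathcal M(a,b).\tag{3.6}$$
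Let $Z(a,b)$ count the $q\in(a,b)$ for which $(q,H)$ is an admissible window. Such points are more than $H-h$ apart, so $hZ=O(\eta N)$. Put $U=\Pi+hZ+12H$. None of $V,\Pi,Z$ increases on passing to a subinterval.

**Lemma 3.4.** *Let $b-a\ge h$, and let $\mathcal M\supset\mathcal M(a,b)$ consist of admissible windows contained in $[0,b]$. For every $C_0$ and every system of masks,*
$$D(a,b),\ S(a,b)\lessapprox2^{V(a,b)+U(a,b)}.$$

*Proof.* We induct on $\lfloor(b-a)/h\rfloor+Z(a,b)$, treating $D$ before $S$. This number is bounded in terms of $\eta$, so the losses stay within $\lessapprox$. If $b-a\le4H$, use (3.3). Assume that $b-a>4H$.

For $D$, let $p$ be the least point of $[a+h,b-h]$. The largest window in $[a,b]$ centred at $p$ is admissible, and
$$f(p)-\min_{[a,p]}f+V(p,b)\le V(a,b),\qquad f(p)-\min_{[p,b]}f+V(a,p)\le V(a,b).$$
If $p\ge(a+b)/2$, apply Lemma 3.3(b), (3.6) and induction. Otherwise apply (c), and bound the term $S(a,b)$ by (a), (3.6) and induction. Treat the remaining term $D(a,b')$ in the same way. This process stops after at most $1/\epsilon$ steps, and loses only a factor $C^{1/\epsilon}\le\Lambda$.

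For $S$, delete the windows with centre at most $a$, and let $k$ be the largest remaining radius. If $k<H$, use (d) with $a'=b-2H$, then the bound for $D$ and (3.3).

If $k\ge H$, let $q$ be the centre of a window of radius $k$, and put $a'=\max(a,b-2k)$. By (d), when $a'>a$, it suffices to bound $S(a',b)$. If $q\le a'$, then $Z(a',b)<Z(a,b)$ and induction applies. If $q>a'$, then $q-a'\le k\le b-q$, so (a) applies with the window $(q,q-a')$. Admissibility of $(q,k)$ gives $\Theta^-\le h+\delta(q-a')$. This is paid for by (3.6) and by $Z(q,b)<Z(a,b)$. ∎

Now fix $m$ with $N/2\le m\le N$, and put
$$a=2m-N,\qquad k=N-m,\qquad d=(1-\kappa)\min(m,L).\tag{3.7}$$
Call $Y$ *rising* if some $p\in[m,N]$ satisfies one of the conditions
$$N-p\le2\kappa L\ \text{ and }\ f(p)<f(N)-2h,\tag{3.8}$$
$$f(p)<f(N)-(1-\kappa)L-2h.\tag{3.9}$$

**Lemma 3.5.** *If $Y$ is not rising and $S$ is formed with $\mathcal M(a,N)$, then*
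$$2^{2d}S(a,N)\lessapprox2^{-(\kappa-\beta)N/2+O(\eta N)}.$$

*Proof.* Let $y$ be the least of $f(N)$ and the values $f(p)$ with $p\ge m$ and $(p,N-p)$ admissible. We claim that for $a\le a'\le N-h$, and families as in Lemma 3.4,
$$S(a',N)\lessapprox2^{-\min_{[a',N]}f-y+U(a',N)}.\tag{3.10}$$
We use the same induction. If $N-a'\le4H$, apply (3.3). Otherwise delete the windows with centre at most $a'$. If a remaining radius exceeds $(N-a')/2$, cut to the centre $q$ of a largest window, exactly as at the end of the last proof.

If no radius is that large, let $p$ be the least point of $[a'+h,N]$. When $p\le(a'+N)/2$, Lemma 3.3(a) with the window $(p,p-a')$ reduces the claim to the case $a'=p$. When $p>(a'+N)/2$, we have $f(p)\ge y$, and Lemma 3.4 gives (3.10). This proves the claim.

Write $\Pi=\Pi(0,N)$. It remains to show that
$$2d-(1-\beta)a-y+\Pi\le-(\kappa-\beta)N/2+O(h).\tag{3.11}$$
An admissible window with $r>h$ satisfies $(1-\beta)p\le f(p)\le f(p-r+h)\le p-r+h$. Since also $r\le N-p$ and $\eta$ is small, every admissible window has
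$$r\le\beta p+h,\qquad r\le\kappa N/(1+\kappa).\tag{3.12}$$

Suppose first that $N\le2(1+\kappa)L$. Then all admissible radii are at most $2\kappa L$, so $\Pi=0$. As (3.8) fails, $y\ge(1-\beta)N-2h$. The left side of (3.11) is at most
$$2(1-\kappa)m-(1-\beta)(a+N)+2h=-2(\kappa-\beta)m+2h,$$
as required.

Suppose now that $N>2(1+\kappa)L$, and put $N_*=\max(N/(1+\kappa),N-L)$. By (3.12) and the failure of (3.9), $y\ge(1-\beta)N_*-2h$. So it suffices to prove
$$\Pi+2(1-\kappa)L\le(1-\kappa)N_*+O(h).\tag{3.13}$$
This is clear if $\Pi=0$. Otherwise take an extremal sequence and keep only its windows with $r_i>2\kappa L$. Let $r$ be their least radius.

From each window but the last, take the half that faces away from the later windows. From the last take both halves. These intervals do not overlap. The leftmost is the left half of some window, whose centre satisfies $p_i\ge(r_i-h)/\kappa$ by (3.12). Therefore
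$$N+h/\kappa\ge\sum r_i+r/\kappa.\tag{3.14}$$

If $\kappa\le1/2$, we have
$$\delta(r_i)\le\frac{1-\kappa}{1+\kappa}\,r_i,\qquad\delta(r)+2(1-\kappa)L\le\frac{1-\kappa}{1+\kappa}\Big(r+\frac r\kappa\Big).$$
If $\kappa\ge1/2$, we have
$$\delta(r_i)\le(1-\kappa)r_i,\qquad\delta(r)+3(1-\kappa)L\le(1-\kappa)\Big(r+\frac r\kappa\Big).$$
By piecewise linearity, each of these four inequalities need only be checked at the radii $2\kappa L$ and $(1+\kappa)L$. Use the second inequality for one shortest window and the first for the others. With (3.14), this gives (3.13) in both cases. ∎

## §4. PROOF OF PROPOSITION 2.2

We may assume that $N=\max(T,m)$ is large. We keep the notation of §3, including (3.7), and must show that $\nu_\sigma^{T,m}$ is small in $L^1[\tau,2]$.

**Step 1: reductions.** As a function of $\theta$, the inner integral in (2.7) has $C^1$ norm $O(2^{3N})$. By (2.4) and the choice of $j$, replacing $\sigma$ by $g$ costs $O(2^{-N})$. If $T\le(\kappa-\beta)N/2$, then (2.5) bounds $\nu_g^{T,m}$ by $O(L2^{\beta N+\kappa(T-N)})$, which is small. So assume $T>(\kappa-\beta)N/2$.

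Call $m$ *low* if $m\le T/2+\epsilon N$. If $m$ is not low, integrate by parts in $\theta$ in the second form of (2.7). The phase has derivative of size $2^m$, and each integration gains $2^{-m}\max(2^{|T-m|},2^L)$. For the weight $\bar g$, the factor $2^L$ is replaced by $2^{L_{j-1}}\le L$. Thus $\nu_{\bar g}^{T,m}$ is negligible, and so is $\nu_g^{T,m}$ unless $m\le L+\epsilon N$.

We are left with two cases. Either $m$ is low, and we put $g^*=g$; or $m$ is not low and $m\le L+\epsilon N$, and we put $g^*=g-\bar g$. In the second case $m\le2L$ and $T\le4L$. It suffices to estimate $\nu^{T,m}_{g^*}$.

**Step 2: discarding small sets.** Put $\Psi(u)=2^m(1+2^m|u|)^{-2}$. Let $B$ be a set of pairs $(x,\theta)$ with $\mu\times(g+\bar g)$-measure at most $b$. The image of $1_B(\cdot,\theta)\mu$ under $x\mapsto x\cdot e_\theta^\perp$ is at most $\mu^\theta$. Splitting $\Psi*\mu^\theta$ at frequency $R$ and using (2.6), we get
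$$\iiint1_B(x,\theta)\Psi(z\cdot e_\theta^\perp)\,d\mu\,d\mu\,(g+\bar g)\,d\theta\lesssim Rb+LR^{-s}.$$
With $R=b^{-1/2}$, this is small when $b$ is small. Without $1_B$, the integral is $O(L)$.

Since $|\psi_m|,|\phi_m|\lesssim\Psi$, we may discard such sets from the first form of (2.7), in either variable, at a small cost in $L^1$. In particular, we may restrict to $x\in Y$ and $y\in Y'$ for two sets from Lemma 3.1.

**Step 3: rising sets.** Suppose that $Y$ is rising; the case of $Y'$ is symmetric. Then $m<N$, so $T=N$. Let $p$ satisfy (3.8) or (3.9), let $q$ be the least point of $[p+h,N]$, and put $r=N-q$. Then $f(q)\le f(p)+h$ and $r>h$.

For $Q\in\mathcal Q_q$, let $\lambda$ be $\mu|_{Q\cap Y}$, normalized and rescaled to the unit square. As in Lemma 3.2, $\int\mathcal E_r\lessapprox1$. In polar coordinates,
$$\int(\mathcal E_{r+1}-\mathcal E_r)\lesssim2^{-r}\int|\hat\lambda(\xi)|^2e^{-|\xi|^2/4^{r+1}}d\xi\lessapprox2^ru_N/u_q=2^{f(q)-f(N)}.$$
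Under (3.9), Lemma 2.1(i) gives $\int(\mathcal E_{r+1}-\mathcal E_r)(g+\bar g)\lessapprox2^{-h}$. Under (3.8), we have $r\le2\kappa L-h$, and Lemma 2.1(ii) gives
$$\int(\mathcal E_{r+1}/\mathcal E_r-1)(g+\bar g)\lessapprox2^{-h/6}.$$
In that case also $\mathcal E_r\lessapprox1$ off a small set, by Lemma 3.2(a). Either way, $\mathcal E_{r+1}-\mathcal E_r\le2^{-h/7}$ outside a set of small $(g+\bar g)$-measure, which we discard.

For the remaining $\theta$, Plancherel's theorem and Cauchy–Schwarz give
$$\Big\|\int_{Q\cap Y}\psi_N(\,\cdot-x\cdot e_\theta)\,d\mu(x)\Big\|_1\lessapprox2^{-h/14}\mu(Q\cap Y).$$
Since $q\ge m+h$, replacing $x$ by $x_Q$ in $\psi_m(z\cdot e_\theta^\perp)$ costs $O(2^{-h}\Psi(z\cdot e_\theta^\perp))$. Summing over $Q$ and integrating in $y$ and $\theta$, we find that the contribution of $Y\times Y'$ is small.

**Step 4: the remaining sets.** Suppose that neither set is rising. Take as masks the unions of the cells that contain a good pair. For $J\in\mathcal J_k$, let $\mu_J$ and $\mu_J'$ be the corresponding measures for $Y$ and $Y'$, each formed with its own family $\mathcal M(a,N)$. By Lemma 3.2(b) and Step 2, we may replace $d\mu(x)d\mu(y)$ by $d\mu_J(x)d\mu'_J(y)$ for $\theta\in J$.

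We discard one more set. Put
$$\Xi(\theta)=\int|\hat\mu(\xi)|^2\exp\big(-\pi4^{-N}(\xi\cdot e_\theta)^2-\pi4^{-m}(\xi\cdot e_\theta^\perp)^2\big)\,d\xi.$$
This is comparable to $2^{N+m}\sum_R\mu(R)^2$, summed over a tiling by $2^{-N}\times2^{-m}$ rectangles with short side along $e_\theta$. So it varies by a bounded factor on each $J$, and it decreases when $\mu$ is restricted. By (2.5), $\int\Xi(g+\bar g)\lesssim L2^{\beta m}$. We may therefore discard the arcs $J$ on which $\Xi$ somewhere exceeds $\Lambda2^{\beta m}$.

Put $w_J=\hat\mu_J\overline{\hat\mu'_J}$ on the remaining arcs, and $w_J=0$ on the others. After multiplication by $\chi$, the function to be estimated is $\int v_wg^*d\theta$, with $\phi_m$ in place of $\psi_m$ if $m=\lceil T/2\rceil$. It suffices to show that its $L^2$ norm is small.

If $v_{J,\xi}(\theta)\ne0$, then $|\xi|\asymp2^N$, the direction of $\xi$ or $-\xi$ is within $O(2^{-k})$ of $J$, and $||\xi|-|\xi\cdot e_\theta||\lesssim2^a$. Restrict $w_J$ to the $\xi$ with the first two properties. Split $w=\sum_lw^l$ according to $l2^a\le|\xi|<(l+1)2^a$. The functions $\int v_{w^l}g^*d\theta$ have boundedly overlapping spectra, so their squared norms may be added. By (3.5) and Cauchy–Schwarz,
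$$\sum_l\|w^l\|^2\lessapprox2^{N+a}(S+S')=2^{2m}(S+S'),\tag{4.1}$$
where $S$ and $S'$ denote $S(a,N)$ for $Y$ and $Y'$.

If $m$ is low, Lemma 2.1(i) gives $\int_Jg\lessapprox2^{d-m}$. Hence $\|\int v_{w^l}g\|_2\lessapprox2^{d-m}\|w^l\|$, and by (4.1) the squared norm is $\lessapprox2^{2d}(S+S')$.

If $m$ is not low, apply Lemma 2.1(iii) to each $w^l$. Since $m\le L+\epsilon N$, we have $2^{2m}(1+2^{-m}M)/M^2\lessapprox2^{2d}$. So the second terms sum to $\lessapprox2^{2d}(S+S')$. For the first terms, let $\theta\in J$. By Plancherel's theorem and Cauchy–Schwarz in $u$,
$$\sum_l\|v_{w^l}(\theta)\|_2^2\lesssim\int_{|\rho|\le2^{N+1}}\Big(\int_{|u|\le2^{m+1}}|w_J(\rho e_\theta+ue_\theta^\perp)|\,du\Big)^2d\rho\lessapprox2^{\beta m}\|\mu^\theta\|_2^2.$$
Here we used the bound on $\Xi$ for $\mu_J$, and the inequality $\int|\hat\mu_J'(\rho e_\theta+ue_\theta^\perp)|^2du\le\|\mu^\theta\|_2^2$. By (2.6), the first terms sum to $\lessapprox2^{\beta m}/M\lessapprox2^{-(\kappa-\beta)m}$.

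In both cases, Lemma 3.5 and $m\ge N/2$ give
$$\Big\|\int v_wg^*d\theta\Big\|_2^2\lessapprox2^{-(\kappa-\beta)N/2+O(\eta N)}.$$
This is small by the choice of $\eta$ and $\epsilon$. There are $O_\epsilon(1)$ pairs $Y,Y'$, so Proposition 2.2 follows. This completes the proofs of Theorems 4 and 3. ∎
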